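# Existence of Regular Solutions of the Einstein-Yang-Mills System with Cosmological Constant for Every Node Number

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the SU(2) Einstein-Yang-Mills system has, for every node number $n\ge1$ and a suitable cosmological constant $\Lambda$, a smooth, static, spherically symmetric solution on $\mathbb R\times S^3$ without a horizon. For $n\ge2$ such solutions had only been found numerically. In units where the Einstein universe has $\Lambda=3/4$, every solution of this type has $\Lambda>1/4$. This bound is sharp: $\Lambda=1/4+(c_*+o(1))n^{-4}$ for large $n$, where $c_*\approx28.78$ is given by the minimum of the Eisenstein series $E_4$.

## 1 Introduction

In 1988 Bartnik and McKinnon (BK) found numerically a discrete family of particle-like solutions of the SU(2) Einstein-Yang-Mills (EYM) equations [1]. Its members are labelled by the number $n$ of nodes of the gauge amplitude $w$. Existence proofs for all $n$ followed within a few years [2, 3].

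With a positive cosmological constant (EYM$_\Lambda$), space can close up to a three-sphere. For $n=1$ there is an explicit solution, the Einstein universe [4]. In 1995 Molnár [5] found a solution with two nodes numerically, argued that $\Lambda\neq0$ is necessary, and conjectured that every node number occurs. Volkov, Straumann, Lavrelashvili, Heusler and Brodbeck [6] tabulated the solutions up to $n=5$, observed that $\Lambda$ approaches $1/4$, and asked for an existence proof.

The later rigorous work concerns other questions. Linden [7] constructed noncompact solutions for small $\Lambda$ and solutions with infinitely many nodes, and sorted the solutions with a regular origin into types. Breitenlohner, Forgács and Maison [8] classified the possible global behaviour of all static, spherically symmetric solutions. They list the existence of the three-sphere solutions as an open problem. To our knowledge it has remained open for every $n\ge2$.

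Here we prove Molnár's conjecture (Theorem 1). We also show that every regular solution on $S^3$ has $\Lambda>1/4$ (Theorem 2). Finally, we determine how $\Lambda$ and the shape of space behave for large $n$ (Theorem 3). The last two results do not assume reflection symmetry.

Chapter 2 contains the equations and the a priori bounds. Chapter 3 sets up the shooting problem. Theorems 1 and 2 are proved in chapter 4, and Theorem 3 in chapter 5.

## 2 The EYM$_\Lambda$ differential equations

### 2.1 The system

As in [5], the metric and the gauge potential are
$$g=-L^2dt^2+d\varrho^2+R^2d\Omega^2,\qquad A=w\,\mathbf t_2\,d\vartheta+(\mathbf t_3\cos\vartheta-w\,\mathbf t_1\sin\vartheta)\,d\varphi .$$
The $\mathbf t_i$ generate SU(2), and $L>0$, $R>0$ and $w$ depend only on $\varrho$. We take the coupling constant of [5] to be $G=2$. For another value, $\Lambda$ stands for $G\Lambda/2$.

We use the variables of [3, 8]. A dot denotes $d/d\tau$, where $d\varrho=R\,d\tau$. Define $N$ and $\kappa$ by
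$$\dot R=RN,\qquad \dot L=(\kappa-N)L, \tag{1}$$
and put
$$s=R^2,\quad V=1-w^2,\quad U=\dot w/R,\quad T=V/R,\quad h=\kappa-2N,\quad \sigma=\kappa+N .$$
The field equations [8, Eqs. (8), (9)] are
$$\ddot w+h\dot w+wV=0, \tag{2}$$
$$\dot N=(\kappa-N)N-2U^2, \tag{3}$$
$$\dot\kappa=1-2\Lambda s+2U^2-\kappa^2, \tag{4}$$
together with the preserved constraint
$$2\kappa N-N^2=2U^2+1-T^2-\Lambda s. \tag{5}$$
They are invariant under translations of $\tau$, under $w\to-w$, and under the *reflection* $(\tau,N,\kappa)\to(-\tau,-N,-\kappa)$. Direct calculation gives
$$\dot U=-wT-(\kappa-N)U,\qquad \dot T=-2wU-NT, \tag{6}$$
$$(N/L)^{\cdot}=-2U^2/L,\qquad (RL\kappa)^{\cdot}=RL\,(1-2\Lambda s+2U^2), \tag{7}$$
$$\dot\kappa=T^2-\Lambda s-(\kappa-N)^2, \tag{8}$$
$$\dot\sigma=1-2\Lambda s-\tfrac14\sigma^2-\tfrac34(\kappa-N)^2, \tag{9}$$
$$\big[R\,(1-N^2-\tfrac13\Lambda s)\big]^{\cdot}=(2U^2+T^2)RN. \tag{10}$$

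The Einstein universe is the solution $\Lambda=3/4$, $L=1$, $R=\sqrt2\sin(\varrho/\sqrt2)$, $w=\cos(\varrho/\sqrt2)$.

### 2.2 Expansions

A regular north pole lies at $\tau=-\infty$. We use the local existence theorem of [8, Sec. 3.1]. For all real $b$ and $\Lambda$ there is a unique solution with
$$w=1-bs+O(s^2),\qquad N^2=1-(4b^2+\tfrac13\Lambda)s+O(s^2),\qquad \kappa=1+O(s), \tag{11}$$
normalized by $Re^{-\tau}\to1$ and $L\to1$. We call its maximal extension $\mathcal S(b,\Lambda)$. For $b=0$ it has $w\equiv1$.

Near the pole, $w,N,\kappa,L$ are analytic in $(s,b,\Lambda)$. Indeed, after eliminating $\kappa$ by (5), the system is analytic in the variables $s$, $(1-w)/s$, $\dot w/s$, $(1-N)/s$. Our solution is the unstable curve of a rest point with eigenvalues $2,0,-3,-3$. Hence the fields are smooth at the pole, and $\mathcal S(b,\Lambda)$ depends continuously on both parameters.

A solution is called **regular** if it exists for all $\tau\in\mathbb R$ and has the form (11) at each end, up to the symmetries above. The two values of $b$ may differ. A regular solution describes a smooth spacetime $\mathbb R\times S^3$ with $L>0$ everywhere, so it has no horizon.

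### 2.3 Properties of the system

We begin with some elementary inequalities. For $\Lambda=0$, the bound $\sigma\le2$ is from [3].

**Proposition 1.** *For $b\ge0$ and $\Lambda\ge0$, the solution $\mathcal S(b,\Lambda)$ has the following properties.*

*(a) If $b=0$, then $N>0$. If $b>0$, then $N$ has at most one zero, the equator, and changes sign there.*

*(b) $N\le1$ and $\Lambda s\le3$.*

*(c) $\sigma\le2-\frac23\Lambda s$. If $\sigma<-2$ at one point, then $\sigma<-2$ at all later points.*

*(d) $\kappa>0$ as long as $2\Lambda s\le1$. This part holds for all real $b$ and $\Lambda$.*

*Proof:* By (7), $N/L$ is constant if $b=0$. If $b>0$ it is strictly decreasing, because $w$ is analytic and not constant. This gives (a). Part (d) follows from the second identity in (7).

By (10), $N^2+\Lambda s/3\le1$ up to the equator. Afterwards $N<0$ and $s$ decreases. This gives (b).

For (c), put $f=\sigma-2+\frac23\Lambda s$. From (9), $N\le1$ and $1-\sigma^2/4\le2-\sigma$ we obtain $\dot f\le-f$. Since $e^\tau f\to0$ at the pole, $f\le0$. Also by (9), $\dot\sigma<0$ wherever $\sigma<-2$. *q.e.d.*

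An **arc** is the restriction of some $\mathcal S(b,\Lambda)$ with $b,\Lambda\ge0$ to an interval $(-\infty,\tau_1]$ on which
$$|w|\le1,\qquad N\ge0,\qquad \sigma\ge-2 .$$
Below, $C$ and the constants in $O(\cdot)$ are absolute. They may change from line to line.

**Proposition 2.** *The following statements hold on every arc.*

*(a) The functions $N,\kappa,\Lambda s,U,T,\dot w$ are bounded in modulus by $C$.*

*(b) If $N(\tau_1)=0$, then $R\le C$.*

*(c) Let $b>0$. As long as $w\ge\frac12$, we have $\dot w<0$ and $\int V\,d\tau\le\frac52$. If $w$ reaches $\frac12$, then $b\le C$ and $\Lambda\le C$.*

*Proof:* (a) Proposition 1 gives $0\le N\le1$, $-3\le\kappa\le2$ and $0\le\Lambda s\le3$. Integrating (3) over $[\tau-1,\tau]$ bounds the integral of $U^2$. Then (5) bounds the integral of $T^2$. So $U^2+T^2\le C$ somewhere in this interval. The system (6) is linear with bounded coefficients, which gives a bound at $\tau$. In the same way, $|\dot w|\le2$ somewhere in the interval, and (2) bounds $\dot w(\tau)$.

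(b) Put $R_1=R(\tau_1)$. On $[\tau_1-5,\tau_1]$ we have $R\ge e^{-5}R_1$, so $U$ and $T$ are $O(R_1^{-1})$. Equation (3) and $N(\tau_1)=0$ give $N=O(R_1^{-2})$. Then (5) gives $\Lambda s=1+O(R_1^{-2})$, and (8) gives $\dot\kappa\le-1+O(R_1^{-2})$. Since $\kappa(\tau_1)\ge-2$,
$$2\ge\kappa(\tau_1-5)\ge3-CR_1^{-2}.$$
This bounds $R_1$, which is the maximum of $R$ on the arc.

(c) We work on the initial interval where $w\ge\frac12$. There $(LU)^\cdot=-LwT\le0$, and $U<0$ near the pole. Hence $\dot w<0$ and $V>0$.

The function $u=-\dot w/V=-U/T$ tends to $1$ at the pole and satisfies
$$\dot u=w(1-2u^2)-hu .$$
Since $h\le2$, the right side is positive at $u=\frac15$. So $u>\frac15$, and $\int V\le5\int|\dot w|\le\frac52$.

Next, (6) gives
$$\frac{d}{d\tau}\log\frac{U^2T}{R^3}=2w\Big(u+\frac1u\Big)-2\sigma\ge4w-4\ge-4V .$$
At the pole $U^2T/R^3\to8b^3$. Therefore $8b^3\le e^{10}U^2T/R^3$. Where $w=\frac12$ we have $1/R=\frac43T\le C$. Together with (a), this bounds $b$ and $\Lambda$. *q.e.d.*

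The bound on $w$ in the next statement is due to Molnár [5].

**Proposition 3.** *A regular solution has $|w|<1$ and exactly one equator. It satisfies $2\Lambda\max s>1$, so in particular $\Lambda>0$. Up to the symmetries, both hemispheres are arcs.*

*Proof:* At the south pole $N$ and $\kappa$ tend to $-1$. Proposition 1(d) therefore gives $2\Lambda\max s>1$.

By (2), $|w|$ has no local maximum greater than $1$. Hence $|w|\le1$, and $b\ge0$ at both poles. Proposition 1(a) gives $b>0$ and a unique equator. If $|w|=1$ at some point, then $\dot w=0$ there and $w$ is constant by (2), which is impossible.

Finally, Proposition 1(c), applied from both poles, gives $|\sigma|\le2$. *q.e.d.*

We also need the behaviour of solutions that stay bounded for infinite $\tau$. It is contained in the classifications [7, 8], but the proof is short.

**Proposition 4.** *Consider a solution with $\Lambda\ge0$ on $[\tau_0,\infty)$. Suppose that $N$ does not change sign and that $R,1/R,N,\kappa,w,\dot w$ are bounded. Then $w,\dot w,N\to0$ and $s\to s_\infty$, where*
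$$\Lambda s_\infty^2-s_\infty+1=0,\qquad \limsup\kappa^2\le1-2\Lambda s_\infty .$$

*Proof:* By the equations, all derivatives are bounded. Since $R$ is monotone, $s$ converges and $\int|N|<\infty$. Then (3) gives $\int U^2<\infty$. It follows that $N,\dot w,\ddot w\to0$. By (2), $w$ tends to $0$ or $\pm1$.

If $w\to\pm1$, then (5) gives $\Lambda s\to1$. By (8), eventually $\dot\kappa\le-\frac12$, which is impossible. So $w\to0$, and (5) gives the equation for $s_\infty$.

Now (4) reads $\dot\kappa=k-\kappa^2+o(1)$ with $k=1-2\Lambda s_\infty$. As $\kappa$ is bounded, $k\ge0$. For $\eta>0$ and large $\tau$, we have $\dot\kappa\le-\eta/2$ wherever $\kappa^2\ge k+\eta$. A bounded $\kappa$ must therefore satisfy $\kappa^2\le k+\eta$ eventually. *q.e.d.*

## 3 Shooting to the equator

Along $\mathcal S(b,\Lambda)$ the number $w-i\dot w$ never vanishes, by (2). As in [2, 3], we count nodes with its argument $\theta$, normalized by $\theta(-\infty)=0$. It satisfies
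$$\dot\theta=1-w^2\cos^2\theta-h\sin\theta\cos\theta. \tag{12}$$
The nodes are the points where $\theta$ is an odd multiple of $\pi/2$. These values can only be crossed upwards.

Let $P=(0,\infty)\times[0,\infty)$. Let $\Omega$ be the set of $(b,\Lambda)\in P$ for which $\mathcal S(b,\Lambda)$ has an equator $\tau_e$ and $|w|<1$ on $(-\infty,\tau_e]$. By (11) and Proposition 1(a), $\Omega$ is open in $P$, and
$$\Theta=\theta(\tau_e),\qquad \kappa_e=\kappa(\tau_e)$$
are continuous on $\Omega$. If $\kappa_e\ge0$, the solution up to $\tau_e$ is an arc, by Proposition 1(c).

We want to solve $\Theta=n\pi/2$, $\kappa_e=0$. We will not need to know the shape of $\Omega$. It is enough to have compactness where $\kappa_e\ge0$, and some information on the axis $\Lambda=0$.

**Proposition 5.** *Let $(b_j,\Lambda_j)\in\Omega$ converge to $(b,\Lambda)\in[0,\infty)^2$. Suppose that $\kappa_e\ge0$ along the sequence and that the values $\Theta_j$ are bounded above. If $\Lambda=0$, or if $\Theta_j=n\pi/2$ for all $j$ and some integer $n$, then $(b,\Lambda)\in\Omega$.*

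*Proof:* By (11), the equators $\tau_j$ are bounded below. We may assume $\tau_j\to\tau_\infty\in(-\infty,\infty]$.

Wherever $\mathcal S(b,\Lambda)$ exists before $\tau_\infty$, it inherits the inequalities of an arc and the bounds of Proposition 2(a), (b). It therefore exists for all $\tau<\tau_\infty$, and also at $\tau_\infty$ if this is finite.

Suppose $\tau_\infty=\infty$. Proposition 4 gives $w\to0$ and $\limsup|h|\le1$. So $\theta\to\infty$ by (12). But $\theta_j(\tau)\le\Theta_j+\pi$ for $\tau\le\tau_j$, since odd multiples of $\pi/2$ are only crossed upwards. This is a contradiction.

Thus $\tau_\infty$ is finite and $N(\tau_\infty)=0$. By Proposition 1(a), $b>0$. Then $w$ is not constant, so $|w|=1$ and $\dot w=0$ cannot hold at the same point. This gives $|w|<1$ for $\tau<\tau_\infty$.

If $\Theta_j=n\pi/2$, then $w\dot w=0$ at $\tau_\infty$, and $|w(\tau_\infty)|<1$ for the same reason. If $\Lambda=0$, then (5) gives $V^2=s+2\dot w^2>0$ at $\tau_\infty$. *q.e.d.*

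On the axis we put $\Theta(b,0)=+\infty$ whenever $(b,0)\notin\Omega$. In particular, $\Theta(0,0)=+\infty$.

**Proposition 6.** *On the axis, $\kappa_e>0$ wherever it is defined. The map $b\mapsto\Theta(b,0)$ is continuous from $[0,\infty)$ to $(-\infty,+\infty]$. For large $b$, $\Theta(b,0)<\pi/2$.*

*Proof:* The first statement is Proposition 1(d). Continuity holds at points of $\Omega$ because $\Omega$ is open, and at the other points by Proposition 5.

Let $b$ exceed the constant in Proposition 2(c). Since $\kappa>0$, the solution is an arc as long as $N\ge0$ and $\frac12\le w\le1$. During this time it cannot blow up, and $w$ decreases without reaching $\frac12$. This cannot last for all $\tau$, because $V$ is positive and increasing while $\int V\le\frac52$. So $N$ vanishes at a point with $\frac12<w<1$, before any node. *q.e.d.*

## 4 Results

### 4.1 Existence

**Theorem 1.** *For every $n\ge1$ there is a regular solution with exactly $n$ nodes. Under reflection at the equator, $R$ and $L$ are even and $w$ has parity $(-1)^n$.*

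*Proof:* For $n=1$ we have the Einstein universe, so let $n\ge2$.

It suffices to find a point of $\Omega$ with $\Theta=n\pi/2$ and $\kappa_e=0$. At its equator $N=\kappa=0$. In addition, $\dot w=0$ if $n$ is even and $w=0$ if $n$ is odd. These data are invariant under the reflection about $\tau_e$ combined with $w\to(-1)^nw$. By uniqueness, the solution continues as its own mirror image and is regular. Each open hemisphere contains $\lfloor n/2\rfloor$ nodes, and for odd $n$ the equator is one more.

Assume that there is no such point. Then the set
$$S=\{(b,\Lambda)\in\Omega:\ \Theta=n\pi/2,\ \kappa_e\ge0\}\ \cup\ \{(b,0):\ |\Theta-n\pi/2|\le1\}$$
lies in the open set $\Omega_+=\{(b,\Lambda)\in\Omega:\kappa_e>0\}$. Since $n\pi/2-1>\pi/2$, each point of $S$ gives an arc with a node. So $S$ is bounded by Proposition 2(c), and it is compact by Proposition 5.

Choose a compact neighbourhood $B\subset\Omega_+$ of $S$ in $P$. Its boundary relative to $P$ is compact and misses $S$. Hence $|\Theta-n\pi/2|\ge\eta$ on this boundary, for some $\eta\in(0,1]$. Let $\chi$ be a continuous real function that equals $0$ on $(-\infty,n\pi/2-\eta]$ and $1$ on $[n\pi/2+\eta,+\infty]$. Define
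$$\Phi=e^{2\pi i\chi(\Theta)}\ \text{ on }B,\qquad \Phi=1\ \text{ on }P\setminus B .$$
Then $\Phi$ is continuous. As $P$ is simply connected, $\Phi=e^{2\pi if}$ with a continuous real function $f$.

Take a rectangle $[b_1,b_2]\times[0,\Lambda_1]\subset P$ containing $B$. Its complement in $P$ is connected, and $f$ is integer-valued there. So $f(b,0)$ has the same value for small $b$ as for large $b$.

On the other hand, $\Phi=e^{2\pi i\chi(\Theta)}$ on the whole axis, because $|\Theta-n\pi/2|>1$ at axis points outside $B$. By Proposition 6, $f-\chi(\Theta)$ is then constant on the axis. But $\chi(\Theta)=1$ for small $b$ and $\chi(\Theta)=0$ for large $b$. This is a contradiction. *q.e.d.*

### 4.2 A lower bound for $\Lambda$

We first need a monotone quantity. Write
$$Df=\dot f+hf=\frac RL\Big(\frac LR\,f\Big)^{\cdot},\qquad H=s-V^2-\Lambda s^2,\qquad Z=sh-2w\dot w .$$
Equations (2)–(5) give
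$$D(sN)=H,\qquad D(w\dot w)=\dot w^2-w^2V,\qquad DZ=2V-s,\qquad D\kappa=T^2-\Lambda s-N^2 . \tag{13}$$
The constraint takes the form $sN(2h+3N)=2\dot w^2+H$. We define $Q=12Q_1+Q_2$, where
$$Q_1=\tfrac12Z-\kappa,\qquad Q_2=(s-2)Z-2sw\dot w-2(1+2V)sN .$$

**Proposition 7.** *If $0\le\Lambda\le\frac14$, then $DQ\le0$ wherever $s\ge2$ and $|w|\le1$.*

*Proof:* From (13), the constraint and the rule $D(fg)=f\,Dg+\dot fg$ we find
$$DQ_1=-\frac{(V-s/2)^2}{s}+\Big(\Lambda-\frac14\Big)s+N^2,\qquad DQ_2=\Pi-3s^2N^2,$$
where
$$\Pi=(s-2)(2V-s)+2sw^2V+(s-2-4V)H .$$
The expression $\Pi$ is affine in $\Lambda$. With $\xi=s-2\ge0$, its values at the endpoints are
$$\Pi|_{\Lambda=0}=-4V(1-V^2)-(3s-2)V^2,$$
$$\Pi|_{\Lambda=1/4}=-\tfrac14\xi^3-w^2\big[(\xi-2V)^2+(1+V)\xi\big].$$
Both are nonpositive. Hence $DQ\le(12-3s^2)N^2\le0$. *q.e.d.*

**Theorem 2.** *Every regular solution has $\Lambda>\frac14$.*

*Proof:* Assume $\Lambda\le\frac14$. By Proposition 3, $\Lambda>0$ and $\max s>2$. So $\{s\ge2\}$ is an interval $[\tau_1,\tau_2]$ with $N(\tau_1)>0$.

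We claim that $|w\dot w|<\sqrt3\,N$ at $\tau_1$. Otherwise $p=w^2\in(0,1)$ and $\dot w^2\ge3N^2/p$. Insert this and $\sigma\le2-\frac43\Lambda$ into (5) at $s=2$. The result is
$$3\Big(1+\frac1p\Big)N^2-\Big(4-\frac83\Lambda\Big)N+\frac12-2\Lambda+p-\frac{p^2}2\le0 .$$
The left side is affine in $\Lambda$. We estimate it at the endpoints by the inequality of arithmetic and geometric means.

- At $\Lambda=\frac14$ it is at least $(2\sqrt3-\frac{10}3)N>0$, because $(1+p)(1-p/2)\ge1$.
- At $\Lambda=0$ it is at least $(2\sqrt6-4)N>0$, because $\frac12+p-\frac12p^2\ge\frac12(1+p)$ and $(1+p)^2\ge4p$.

This contradiction proves the claim. It follows that
$$Q(\tau_1)=-16\,w\dot w-(28+8V)N<(16\sqrt3-28)N<0 .$$
The function $Q$ changes sign under reflection, so the same argument from the south pole gives $Q(\tau_2)>0$. But $LQ/R$ is nonincreasing on $[\tau_1,\tau_2]$ by Proposition 7. This is a contradiction. *q.e.d.*

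## 5 Solutions with many nodes

### 5.1 The neck

We now consider all regular solutions with $n\ge1$ nodes. By Propositions 2 and 3, the functions $R,N,\kappa,\dot w,T$ are uniformly bounded. At a node, $R=1/T$. So there is an absolute constant $R_0\in(0,1]$ such that all nodes lie in the interior of the compact interval
$$I=\{R\ge R_0\}=[\tau_-,\tau_-+\ell].$$
We call $I$ the neck and write $d(\tau)$ for the distance to its ends. Note that $\Lambda\le3/R_0^2$.

We adapt the variables that were used in [8, Sec. 3.9] for the degenerate rest point at $\Lambda=\frac14$:
$$x=1-\frac s2,\qquad y=sN+w\dot w,\qquad a=\dot w^2+w^2-\frac{w^4}2,\qquad \varepsilon=\Lambda-\frac14>0 .$$
From (2)–(5) and (13) we obtain the exact equations
$$\begin{aligned}
\dot x&=-y+w\dot w, &\qquad \dot y&=-\tfrac12(x^2+\varepsilon s^2)+\tfrac32sN^2-hw\dot w+\tfrac12w^4,\\
\dot a&=-2h\dot w^2, & \dot\kappa&=x-\kappa^2-2\varepsilon s+2U^2,\\
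&& 2a&=x^2+\varepsilon s^2+sN(2\kappa-N).
\end{aligned} \tag{14}$$
We measure the distance from the rest point by
$$\mu=(x^6+y^4+a^3+\varepsilon^3)^{1/12}>0 .$$
On $I$ we have $\mu\le C$, $w^2+\dot w^2=O(\mu^4)$ and $N=O(\mu^3)$. At the ends of $I$ we have $x\ge\frac12$, so $\mu\ge1/\sqrt2$ there.

**Proposition 8.** *On $I$ we have $|\kappa|\le C\mu$ and $1/\mu\le C(1+d)$.*

*Proof:* By (14), $\dot x=O(\mu^3)$, $\dot y=O(\mu^4)$ and $|\dot a|\le2|\kappa|a+C\mu^7$. Hence
$$|\dot\mu|\le\tfrac12|\kappa|\mu+C\mu^2 .$$
Also $\dot\kappa=-\kappa^2+O(\mu^2)$. Wherever $v=\kappa/\mu$ is positive, it follows that
$$\dot v\le\mu\,\big(-\tfrac12v^2+Cv+C\big).$$
Since $v\le C$ at $\tau_-$, the function $v$ is uniformly bounded above on $I$. Reflection gives the bound from below.

Now $|\dot\mu|\le C\mu^2$. So $1/\mu$ is uniformly Lipschitz, which gives the second inequality. *q.e.d.*

Next we describe a rescaling. Take a sequence of regular solutions, points $\tau_j$ and scales $\lambda_j\to\infty$. Evaluate the $j$-th solution at $\tau_j+\lambda_jz\in I$ and put
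$$X_j=\lambda_j^2x,\quad Y_j=\lambda_j^3y,\quad K_j=\lambda_j\kappa,\quad \alpha_j=\lambda_j^4a,\quad e_j=\lambda_j^4\varepsilon,\quad m_j=\lambda_j\mu .$$
Suppose that the $m_j$ are locally uniformly bounded on an open interval of $z$. By Proposition 8, so are all the other quantities. Up to errors of order $1/\lambda_j$, the equations (14) become
$$X_j'=-Y_j,\quad Y_j'=-\tfrac12X_j^2-2e_j,\quad K_j'=X_j-K_j^2,\quad 2\alpha_j=X_j^2+4e_j+2K_jY_j .$$
By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. The limit satisfies
$$X''=\tfrac12X^2+2e,\qquad K'=X-K^2,\qquad e\ge0, \tag{15}$$
$$\alpha=\tfrac12X^2+2e-KX',\qquad m^{12}=X^6+(X')^4+\alpha^3+e^3,\qquad |K|\le Cm. \tag{16}$$

The next estimate follows the method of deriving universal bounds from Liouville theorems [9].

**Proposition 9.** *On $I$ we have $\mu\le C/(1+d)$.*

*Proof:* Assume the contrary. Then $\max_I d\mu\to\infty$ along a sequence of solutions. Let the maximum be attained at $\tau_j$, and let $d_j,\mu_j$ be the values there. We have $d_j\to\infty$, and $\mu\le2\mu_j$ for $|\tau-\tau_j|\le d_j/2$. After passing to a subsequence, there are two cases.

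*Case 1: $\mu_j\to0$.* We rescale with $\lambda_j=1/\mu_j$. The limit solves (15) and (16) on $\mathbb R$, with $m\le2$ and $m(0)=1$. The function $X$ is convex and bounded, hence constant. Then (15) gives $X=e=0$, and (16) gives $m=0$. This is a contradiction.

*Case 2: $\mu_j$ has a positive limit.* We translate $\tau_j$ to $0$. A subsequence converges to a bounded solution of (2)–(5) on $\mathbb R$, with $R\ge R_0$, $\Lambda\ge\frac14$ and $\mu(0)>0$. Its function $N$ changes sign at most once, from positive to negative. So Proposition 4 applies at both ends.

The equation for $s_\infty$ reads $\varepsilon s_\infty^2+(1-s_\infty/2)^2=0$. Hence $\Lambda=\frac14$, and $s\to2$, $\kappa\to0$ at both ends. The sign of $N$ then forces $s\ge2$ everywhere. By (8),
$$\dot\kappa\le V^2/s-s/4\le0 .$$
So $\kappa\equiv0$, $s\equiv2$ and $w\equiv0$. This contradicts $\mu(0)>0$. *q.e.d.*

### 5.2 The limiting equation

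For $-1<q<1$ and $0<z<1$, let
$$E_4(q)=1+240\sum_{k\ge1}\frac{k^3q^k}{1-q^k},\qquad \wp_q(z)=\frac{\pi^2}{\sin^2\pi z}-\frac{\pi^2}3+16\pi^2\sum_{k\ge1}\frac{kq^k}{1-q^k}\sin^2k\pi z .$$
For $q=e^{2\pi i\omega}\ne0$, this is the Weierstrass function with periods $1$ and $\omega$, and its invariant is $g_2=\frac43\pi^4E_4(q)$. Every nondegenerate Weierstrass function with real invariants and least positive period $1$ has this form. From $\wp''=6\wp^2-g_2/2$ we see that $X_q=12\wp_q$ solves the first equation of (15) with
$$e=e_q:=-4\pi^4E_4(q).$$

Critical points of $E_4$, and their relation to the Lamé equation, have been studied in [10]. We prove the special case that we need by the convexity argument familiar from nonlinear eigenvalue problems [11].

**Proposition 10.** *$E_4$ has exactly one critical point $q_*$ in $(-1,1)$, and it attains its minimum there. The equation $\psi''=X_q\psi$ has a bounded positive solution on $(0,1)$ if and only if $q=q_*$.*

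*Proof:* The ends of the interval are regular singular points with exponents $4$ and $-3$. A bounded solution therefore vanishes to fourth order at both ends.

Let $\psi$ be a bounded positive solution, and let $\tilde q\ne q$. The difference $\delta=X_{\tilde q}-X_q$ is smooth on $[0,1]$ and not identically zero. It satisfies
$$\delta''-X_q\delta=\tfrac12\delta^2+2(e_{\tilde q}-e_q).$$
Multiply by $\psi$ and integrate. The left side gives zero, so $e_{\tilde q}<e_q$. Thus $E_4$ has its strict global minimum at $q$.

Conversely, let $E_4'(q)=0$. Then $\psi=\partial_qX_q$ is a bounded solution and is symmetric about $z=\frac12$. The series shows that it is not identically zero. The function $X_q'$ is an independent solution. It is negative on $(0,\frac12)$ and vanishes at $\frac12$. The Wronskian is a nonzero constant, so $\psi(\frac12)\neq0$ and $\psi/X_q'$ is strictly monotone on $(0,\frac12)$. This quotient tends to $0$ as $z\to0$. Hence $\psi$ has no zero in $(0,1)$, and one of $\pm\psi$ is positive.

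Every critical point is therefore the strict global minimum. One exists by Rolle's theorem, since $E_4$ vanishes at the two hexagonal lattices $q=-e^{-\pi\sqrt3}$ and $q=-e^{-\pi/\sqrt3}$. *q.e.d.*

The first terms of the series give $q_*\approx-0.0767$ and $E_4(q_*)\approx-7.196$.

### 5.3 The asymptotic law

**Theorem 3.** *Along every sequence of regular solutions whose node number $n$ tends to infinity,*
$$n^4\Big(\Lambda-\frac14\Big)\longrightarrow c_*:=-4\min_{-1<q<1}E_4(q)\approx28.78 .$$
*Moreover $\ell/n\to\pi$, and locally uniformly for $0<z<1$,*
$$\ell^2\big(2-R^2(\tau_-+\ell z)\big)\longrightarrow24\,\wp_{q_*}(z).$$

*Proof:* By (12) and Proposition 8, $\dot\theta=1+O(\mu)$ on $I$. The increase of $\theta$ over $I$ differs from $n\pi$ by less than $\pi$. Proposition 9 therefore gives
$$n\pi=\ell+O(\log(2+\ell)),$$
so $\ell/n\to\pi$.

We rescale with $\tau_j=\tau_-$ and $\lambda_j=\ell$. By Proposition 9, every subsequence has a further subsequence that converges on $(0,1)$ to a solution of (15) and (16). By Proposition 8, $m\to\infty$ at both ends.

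Suppose that $X$ were bounded near an end. Then $X'$ would be bounded there too. By (16), $m^{12}$ would be at most a constant times $1+m^3$, which is impossible. Since $X$ is convex, $X\to+\infty$ at both ends.

Integrating (15) once shows that $X/12$ solves the Weierstrass equation with real invariants and $g_2=-e/3\le0$. It has poles at $0$ and $1$ and none in between. The discriminant $g_2^3-27g_3^2$ could only vanish for $g_2=g_3=0$, and then there would be a single pole. Hence $X=X_q$ and $e=e_q$ for some $q\in(-1,1)$.

It remains to determine $q$. Fix $z$ so small that $X(z)>0$ and $X'(z)<0$. At the corresponding point of the $j$-th solution, $x$ and $y$ are positive and of exact order $\ell^{-2}$ and $\ell^{-3}$. The quantities $\varepsilon$ and $w\dot w$ are at most of order $\ell^{-4}$. So for large $j$,
$$1-2\Lambda s=x-2\varepsilon s>0,\qquad sN=y-w\dot w>0 .$$
The point therefore lies in the northern hemisphere, and $2\Lambda s<1$ at all earlier points. Proposition 1(d) gives $\kappa>0$. Thus $K\ge0$ near $z=0$. By reflection, $K\le0$ near $z=1$.

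It follows that $\psi=\exp\int_{1/2}^zK$ is positive and bounded. By (15) it solves $\psi''=X_q\psi$, and Proposition 10 gives $q=q_*$.

The limits $X$ and $e$ do not depend on the subsequence, so the whole sequence converges. This gives the profile of $R^2=2-2x$, and $\ell^4\varepsilon\to-4\pi^4E_4(q_*)$. Since $\ell/n\to\pi$, the law for $\Lambda$ follows. *q.e.d.*

Theorem 3 says that $(\Lambda-\frac14)^{-1/4}$ grows like $c_*^{-1/4}n\approx0.432\,n$. The values of $\Lambda$ published in Table 1 of [6] give $1.189,\ 1.720,\ 2.193,\ 2.648,\ 3.095$ for $n=1,\dots,5$. The increments $0.531,\ 0.473,\ 0.455,\ 0.447$ are consistent with this slope.

We summarize what has been proved:

- Every node number $n\ge1$ occurs for a reflection-symmetric regular solution.
- The infimum of $\Lambda$ over all regular solutions is exactly $1/4$, and it is not attained.
- Regular solutions with many nodes have $\Lambda=1/4+(c_*+o(1))n^{-4}$ and a long neck with a universal elliptic profile.

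We have not proved that the solution is unique for each $n$, as the numerical work [5, 6] suggests.
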